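# Asymptotic winding angle law of a self-avoiding polymer around a bar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a three-dimensional self-avoiding walk of length $L$ attached to a bar give a winding angle variance $\langle\theta^2\rangle\sim(\ln L)^{2\alpha}$ with $\alpha\approx0.75$, and a non-gaussian distribution. The first-order expansion in $\varepsilon=4-d$ predicts a gaussian with $\alpha=1/2$. We reconcile the two by carrying the renormalization group calculation two orders further. We find $\langle\theta^2\rangle\simeq C\ln L$ with
$$C=\frac4\varepsilon-\frac78+\Big(\frac{35\zeta(3)}{16}-\frac{359}{768}\Big)\varepsilon+O(\varepsilon^2),$$
and estimate $C\approx3.7$ in three dimensions. To the same accuracy, the free energy is a hyperbola in $\theta$ whose limiting slope is a universal torque. Corrections decay only as $L^{-0.175}$, up to logarithms, and we obtain the resulting crossover in closed form at next-to-leading order. With two constants fixed by published enumerations at $L=18$ and $20$, it matches the published fit to the root mean square angle within 2% up to $L=10^7$, with an apparent exponent of $0.76$–$0.77$.

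## 1. Introduction

The two strands of a DNA molecule cannot separate without turning around each other, and this constraint slows down melting [1]. A simple model of the process is a single polymer that unwinds from a bar [2]. The driving torque comes from the dependence of the equilibrium free energy on the winding angle $\theta$. For a long self-avoiding chain this dependence has remained unsettled, because simulations [3,4] disagree with the available analytical result [5].

Here we calculate the variance and the free energy for long chains, together with the crossover that governs chains of practical length. We find that the exponent $\alpha\approx0.75$ of Walter, Barkema and Carlon [3] is an effective exponent of this crossover.

The derivation uses the field-theoretic renormalization group (RG), with its usual assumptions of scaling and universality. It is not a mathematical theorem about lattice walks. The expansion coefficients are exact, while the three-dimensional amplitudes are extrapolations. All simulation and enumeration data are quoted from the literature.

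## 2. Winding angle distributions

For a random walk around a bar of finite thickness, $x=2\theta/\ln L$ has the limiting probability distribution function (pdf) $(\pi/4)\cosh^{-2}(\pi x/2)$, so that $\alpha=1$ [6]. For a planar self-avoiding walk the pdf is gaussian with variance $2\ln L$ [7,8]. Scaling arguments suggest a gaussian whenever a scale-invariant path visits the winding center only finitely often [9,10]. Rudnick and Hu [5] treated a self-avoiding walk around a $(d-2)$-dimensional bar to first order in $\varepsilon$. They found a gaussian of variance $(4/\varepsilon)\ln L$, and noted random-walk behavior for short chains.

In three dimensions, Ref. [3] obtained $\alpha=0.75(1)$ and $\gamma\equiv\langle\theta^4\rangle/\langle\theta^2\rangle^2=3.74(5)$ for $L\lesssim25\,000$. The free energy at large winding grew roughly as $\theta^{1.3}$. Hammer and Kantor [4] reached $L=10^7$ on the cubic lattice and fitted
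$$\sqrt{\langle\theta^2\rangle}=0.703(4)\,(\ln L)^{0.764(3)}.\tag{1}$$
They found that $\gamma$ peaks at $3.73(1)$ near $L=10^4$ and falls to $3.705(8)$ at $L=10^7$. They suggested that this signals a crossover, and pointed out that the bar becomes effectively thinner at larger scales.

A related problem in field theory is the monodromy defect of the $O(n)$ model. Its scaling dimensions were computed to first order in $\varepsilon$ in Refs. [11,12]. A one-loop flow equation valid for a twist of order $\varepsilon$ is given in Ref. [13], and a similar flow occurs for conical defects [14].

We recover these lowest-order results. The new results are the next two orders of the asymptotic winding law, the crossover function beyond leading order, and the resulting account of Eq. (1).

## 3. The model

We use cylindrical coordinates $(r,\varphi,x_\parallel)$, with $x_\parallel\in\mathbb R^{d-2}$ along the bar. One end of the chain is attached to the bar and the other is free. The weight $e^{iq\theta}$ is the phase produced by a magnetic flux in the bar [15]. The Laplace transform in $L$ of the weighted partition function is therefore given by the two-point function of an $N$-component complex field with $N\to0$ [16]:
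$$\mathcal H=\int d^dx\,\Big[|\nabla_q\Phi|^2+(M^2+U(r))|\Phi|^2+\frac\lambda2|\Phi|^4\Big],\qquad \nabla_q=\nabla+iq\nabla\varphi.\tag{2}$$
Here $M^2$ is conjugate to $L$ and $\lambda$ measures the excluded volume. The potential $U$ is auxiliary: in the physical problem it vanishes outside the bar. Exponents are computed at $M=0$, in dimensional regularization.

At large scales the core of the bar acts as a sum of local perturbations on the axis. The leading one is the monomer density $|\Phi|^2$, of dimension $d-1/\nu$, where $\nu$ is the Flory exponent. It is integrated over $d-2$ dimensions, so its RG eigenvalue at $q=0$ is $-a$, with
$$a=2-1/\nu.\tag{3}$$
In three dimensions $\nu=0.587597(7)$ [17] and $a=0.29815$. A thin repulsive bar is thus irrelevant, as is known from the theory of polymer depletion [18]. For an ideal chain it is marginal.

The flux is not renormalized, since it is fixed by the phase acquired around the bar. An RG step involves a finite range of scales and is analytic in $q$. By the implicit function theorem, the stable fixed point at $q=0$ continues analytically to small complex $q$.

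Let $s(q)$ be the shift in the dimension of the attached chain end at this fixed point. It is even in $q$, by reflection, and $s(0)=0$. Following the flow up to the coil size $L^\nu$ gives
$$\ln\langle e^{iq\theta}\rangle=-s(q)\,\nu\ln L+O(1),\tag{4}$$
uniformly near $q=0$. All even cumulants therefore grow at most as $\ln L$, and $\theta/\sqrt{\ln L}$ becomes gaussian. This argument uses $a>0$ but does not require small $\varepsilon$. The transients decay as $L^{-a\nu}=L^{-(2\nu-1)}$, times powers of $\ln L$.

## 4. Results

### 4.1. The winding exponent

Near the bar, the full propagator $G(x,x')$ behaves as $r^{s(q)}$. Hence $r^{s(q)}$ is a zero mode of its inverse $\mathcal K$. At $N=0$ the skeleton expansion reads
$$\mathcal K(x,x')=\big[-\nabla_q^2+U+\lambda G(x,x)\big]\delta(x-x')-\lambda^2G(x,x')^2G(x',x)+O(\lambda^3).\tag{5}$$
Direct perturbation theory starts from $s=|q|$ and fails for $|q|\lesssim\varepsilon$, which is the region that determines the moments. We therefore invert the problem. We prescribe an exponent $u$, find the potential $U$ for which $\mathcal K\,r^u=0$, and impose $U=0$ at the end.

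**The potential.** Write $\zeta_n=\zeta(n)$, let $\gamma_E$ be Euler's constant, and define
$$w=u^2-q^2,\qquad z=\frac{\lambda r^\varepsilon(\pi e^{\gamma_E})^{\varepsilon/2}}{8\pi^2}.$$
Equation (5) gives
$$r^2U=w+zT+z^2S+O(z^3),\tag{6}$$
where
$$zT=-\lambda r^2G(x,x),\qquad z^2S=\lambda^2r^2\int d^dx'\,G(x,x')^2G(x',x)\,(r'/r)^u.$$
The one-loop self-energy is local and is cancelled exactly by the $O(\lambda)$ part of $U$. In $T$ and $S$ we may therefore take $G$ to be the Green function of $-\nabla_q^2+w/r^2$. Its partial waves behave as $r^{\mu_m}e^{im\varphi}$ near the axis, with
$$\mu_0=u,\qquad \mu_m=\sqrt{(m+q)^2+w}\quad(m\ne0).\tag{7}$$
These indices are analytic near $u=q=0$. Appendices B and C give, through second order in $u$ and $q$,
$$T=w\Big[\frac1\varepsilon-\varepsilon\Big(1+\frac{\zeta_2}8\Big)\Big]+u(1+\varepsilon)-q^2\Big(1+\frac{3\varepsilon}2\Big)+O(\varepsilon^2),\tag{8}$$
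$$
\begin{aligned}
S={}&w\Big[-\frac3{2\varepsilon^2}-\frac5{8\varepsilon}+\frac{169}{32}+\frac{3\zeta_2}8+\frac{9\zeta_3}2\Big]-u\Big[\frac3\varepsilon+\frac{29}4\Big]\\
&+q^2\Big[\frac3\varepsilon+\frac{119}{12}+4\zeta_3\Big]+O(\varepsilon).
\end{aligned}\tag{9}
$$
At $\varepsilon=0$, $T$ has no cubic terms.

**Renormalization.** Away from the bar, $U$ is a position-dependent mass term. Its short-distance poles are removed by the bulk renormalization [19], which in our normalization is
$$z=g+\frac{4g^2}\varepsilon+\dots,\qquad t=\frac{r^2U}Z,\qquad Z=1+\frac g\varepsilon+g^2\Big(\frac5{2\varepsilon^2}-\frac5{8\varepsilon}\Big)+\dots\tag{10}$$
At the bulk fixed point $Z\propto r^a$, and Eq. (10) implies
$$\varepsilon=4g+O(g^2),\qquad a=g-\tfrac54g^2+O(g^3).\tag{11}$$

The axis produces no further singularities at higher orders. Consider a group of vertices within a distance $\delta$ of a point on the axis, joined to the rest of a graph by $E$ lines. By power counting at $d=4$ and $u=q=0$, it contributes $\delta^{E-2}$, so only $E=2$ is dangerous. Such a group is an insertion of corrections to $\mathcal K$ into a line, and acts on the leading behavior $r^u$ of the adjoining propagators. By the definition of $U$, these corrections annihilate $r^u$ at each order. Thus $t$ has a regular expansion in $u$, $q^2$, $g$ and $\varepsilon$.

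Substituting Eqs. (8)–(10) into Eq. (6), all poles cancel. We obtain $t=t_ww+t_uu+t_qq^2+\dots$, with
$$
\begin{aligned}
t_w&=1-g\varepsilon\big(1+\tfrac18\zeta_2\big)+g^2\big(\tfrac{73}{32}+\tfrac92\zeta_3\big),\\
t_u&=g(1+\varepsilon)-\tfrac{17}4g^2,\\
t_q&=-g\big(1+\tfrac32\varepsilon\big)+g^2\big(\tfrac{65}{12}+4\zeta_3\big).
\end{aligned}\tag{12}
$$
To first order in $g$, the condition $t=0$ reads $u^2+gu=(1+g)q^2$, in agreement with Refs. [11–13].

We now count $u$, $q$ and $g$ as $O(\varepsilon)$. Equation (12) then determines $t$ through order $\varepsilon^4$, except that $t_u$ is needed to three loops.

**The three-loop coefficient.** The missing term follows from linear response. Set $q=0$ and take $u$ infinitesimal, so that the zero mode is $1+u\ln r$.

Let $\mathcal K(k)$ be the bulk inverse propagator. Let $V(k)$ be the bulk vertex function of a $|\Phi|^2$ insertion with leg momenta $k$ and $0$. The potential changes the zero mode by $-V(k)\widetilde U(k)/\mathcal K(k)$, where the tilde denotes the two-dimensional Fourier transform. The transform of $\ln r$ is $-2\pi/k^2$, so
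$$2\pi u=\frac{k^2V(k)}{\mathcal K(k)}\,\widetilde U(k).$$

At the fixed point $U\propto r^{a-2}$. The transform of this power is $\pi(2/k)^a\,\Gamma(a/2)/\Gamma(1-a/2)$. Choosing $kr=2e^{-\gamma_E}$ and writing $v=Zk^2V/\mathcal K$, we find the exact relation
$$t_u=\frac av\,e^{-\gamma_Ea}\,\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}=\frac av\,\big[1+O(a^3)\big].\tag{13}$$
Because $a$ is known and is of order $\varepsilon$, two loops in $v$ give three loops in $t_u$. Appendix A yields
$$v=1-g-g\varepsilon\big(1-\tfrac18\zeta_2\big)+\tfrac{151}{32}g^2.\tag{14}$$
At the fixed point, Eqs. (12) and (13) independently give $t_u=g-g^2/4+O(g^3)$. This checks the finite term linear in $u$ in Eq. (9).

**The exponent.** We set $t=0$ and $u=s$, and multiply by $v$:
$$A\,q^2=a\,s+B\,s^2+O(\varepsilon^5),\qquad A=v(t_w-t_q),\qquad B=v\,t_w.\tag{15}$$
At the fixed point, through order $g^2$,
$$
\begin{aligned}
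v&=1-g+\big(\tfrac{23}{32}+\tfrac12\zeta_2\big)g^2,\\
t_w&=1+\big(\tfrac92\zeta_3-\tfrac{55}{32}-\tfrac12\zeta_2\big)g^2,\\
t_q&=-g+\big(4\zeta_3-\tfrac7{12}\big)g^2.
\end{aligned}
$$
Eliminating $g$ with Eq. (11) gives the main result:
$$s(q)=\frac{\sqrt{a^2+4ABq^2}-a}{2B},\tag{16}$$
$$A=1+\Big(\frac{\zeta_3}2-\frac{17}{12}\Big)a^2+O(a^3),\qquad B=1-a+\Big(\frac{9\zeta_3}2-\frac94\Big)a^2+O(a^3).\tag{17}$$
For real $q=O(\varepsilon)$, including $q\to0$, the relative error is $O(\varepsilon^3)$.

For $|q|\gg a$, Eq. (16) expands as $\sqrt{A/B}\,|q|-a/(2B)+\dots$. A calculation at fixed flux would therefore have to reach order $\varepsilon^3$ to determine both coefficients in Eq. (17).

### 4.2. Analysis of $\langle\theta^2\rangle$

At small $q$, $s=Aq^2/a-A^2Bq^4/a^3+\dots$. Equation (4) then gives
$$\langle\theta^2\rangle=C\ln L+O(1),\qquad C=\frac{2\nu^2}{2\nu-1}\,A,\qquad \gamma-3\simeq\frac{6B}{(2\nu-1)\ln L}.\tag{18}$$
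The known expansion of $1/\nu$ [19] is equivalent to
$$a=\frac\varepsilon4+\frac{11}{128}\varepsilon^2+\Big(\frac{83}{2048}-\frac{33\zeta_3}{256}\Big)\varepsilon^3+O(\varepsilon^4).$$
Inserting this into $C=2A/[a(2-a)]$, we obtain
$$C=\frac4\varepsilon-\frac78+\Big(\frac{35\zeta_3}{16}-\frac{359}{768}\Big)\varepsilon+O(\varepsilon^2).\tag{19}$$
The first term is the result of Rudnick and Hu.

In three dimensions it is better to use the accurately known prefactor $2\nu^2/(2\nu-1)=3.942$ and to extrapolate only $A$. We compare three choices:

- The truncation $A=1-0.0510\,\varepsilon^2$ gives $C=3.74$.
- Equation (17) with $a=0.29815$ gives $C=3.66$.
- The planar value $C=2$ corresponds to $A=8/9$. Adding to $A$ a term in $\varepsilon^3$ that enforces this value gives $C=3.79$.

We conclude that $A\approx0.95$ and $C\approx3.7$. The spread of about $0.1$ in $C$ indicates the uncertainty but is not an error bound.

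### 4.3. The probability distribution function

A torque $\tau$, in units of $k_BT$, corresponds to $q=-i\tau$. Equations (4) and (16) give
$$\lim_{L\to\infty}\frac{\ln\langle e^{\tau\theta}\rangle}{\nu\ln L}=\sqrt{\frac AB}\,\Big(\tau_c-\sqrt{\tau_c^2-\tau^2}\Big),\qquad \tau_c=\frac a{2\sqrt{AB}},\tag{20}$$
for $|\tau|<\tau_c$. The derivative of the right-hand side takes every real value in this interval. Its Legendre transform therefore gives the free energy $\beta F=-\ln[p(\theta,L)/p(0,L)]$ at any fixed $\theta/\ln L$:
$$\beta F\simeq\tau_c\Big(\sqrt{\theta^2+\theta_0^2}-\theta_0\Big),\qquad \theta_0=\sqrt{A/B}\;\nu\ln L.\tag{21}$$
This holds to leading order in $\ln L$, with relative error $O(\varepsilon^3)$.

The pdf thus has two scales. Its gaussian core has width $\sqrt{C\ln L}$, and exponential tails set in at $|\theta|\sim\ln L$. No single variable $\theta/(\ln L)^\alpha$ describes both.

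The slope of $\beta F$ saturates at the universal torque $\tau_c$, where the two roots of Eq. (15) merge. The expansion
$$B=1-\frac\varepsilon4+\Big(\frac{9\zeta_3}{32}-\frac{29}{128}\Big)\varepsilon^2+\dots$$
gives $0.75$ and $0.86$ at successive orders for $\varepsilon=1$. Hence $\tau_c\approx0.17$ in three dimensions. For an ideal chain $\tau_c=0$.

### 4.4. Chains of finite length

We keep the excluded-volume coupling at its fixed point. In three dimensions the neglected bulk corrections decay as $L^{-0.53}$ [17], much faster than those due to the bar.

Let $l$ be the logarithm of the length scale. We parametrize the strength of the bar by the running shift $u(l)$ in the dimension of the attached end. Its flow is a power series in $u$, $q^2$ and $\varepsilon$, subject to two constraints:

- For an ideal chain, $u$ can be chosen as the logarithmic derivative of the radial zero mode, and $du/dl=q^2-u^2$ exactly.
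- With excluded volume, the term linear in $u$ is $-au$, by Eq. (3).

The only further terms through third order are $\varepsilon q^2$ and $\varepsilon u^2$. Their coefficients are fixed by requiring the stationary point to satisfy Eq. (15). Therefore
$$\frac{du}{dl}=Aq^2-au-Bu^2+O(\varepsilon^4).\tag{22}$$

The substitution $u=f'/(Bf)$ turns this into $f''+af'=ABq^2f$. An impenetrable bar starts at $u\gg\varepsilon$, so we can choose the origin of $l$ such that $f(0)=0$. Then
$$f=l\,e^{-y}\,\frac{\sinh Y}Y,\qquad y=\frac{al}2,\qquad Y=\sqrt{y^2+ABq^2l^2}.$$

The characteristic function is $\exp[-\int_0^l(u_q-u_0)\,dl']$, multiplied by factors from the two ends of the flow. The microscopic factor is $1+O(q^2)$. The factor from the coil scale is $1+\text{const}\times(u_q-u_0)+O(\varepsilon^2)$, and its linear term amounts to a shift of $l$. With $l=\nu\ln(L/L_0)$ and a non-universal $L_0$, we obtain
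$$\langle e^{iq\theta}\rangle=\left[\frac Y{\sinh Y}\,\frac{\sinh y}y\right]^{1/B},\qquad y=\Big(\nu-\frac12\Big)\ln\frac L{L_0}.\tag{23}$$
At fixed $y$ and $q/\varepsilon$, the corrections are $O(\varepsilon^2)$, up to logarithms. For an ideal chain, Eq. (23) becomes $ql/\sinh ql$, the transform of the $\cosh^{-2}$ law. For $y\to\infty$ it reproduces Eqs. (4) and (16).

Expanding in $q$ gives
$$\langle\theta^2\rangle=\frac{4A}{a^2}\,(y\coth y-1),\tag{24}$$
$$\gamma=3+3B\,\frac{y\coth y+y^2/\sinh^2y-2}{(y\coth y-1)^2}.\tag{25}$$
The variance is quadratic in $y$ for $y\ll1$ and linear for $y\gg1$. In three dimensions $y$ increases by only $0.20$ per decade of $L$, so a simulation sees a small part of this change.

**Comparison with published data.** The cubic-lattice enumerations of Ref. [3] give $\langle\theta^2\rangle=2.449638$ at $L=18$ and $2.589254$ at $L=20$. We add to Eq. (24) a constant $c$, which represents the microscopic factor, and fix $L_0$ and $c$ from these two numbers.

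For $A=1$, the value at next-to-leading order, this gives $y(20)=0.5272$ and $c=-1.50$. For $A=0.95$ it gives $y(20)=0.5570$ and $c=-1.74$. Table 1 shows the result for longer chains. No Monte Carlo winding data enter its first two rows.

**Table 1.** The root mean square winding angle on the cubic lattice.

| $L$ | $10^2$ | $10^3$ | $10^4$ | $10^5$ | $10^6$ | $10^7$ |
|---|---|---|---|---|---|---|
| Eq. (24) plus $c$, $A=1$ | 2.24 | 3.05 | 3.81 | 4.53 | 5.22 | 5.87 |
| Eq. (24) plus $c$, $A=0.95$ | 2.23 | 3.04 | 3.78 | 4.48 | 5.15 | 5.78 |
| Fit (1) to simulations [4] | 2.26 | 3.08 | 3.83 | 4.55 | 5.23 | 5.88 |

Between $10^2$ and $10^7$, the first two rows have apparent exponents $\alpha=0.77$ and $0.76$. These agree with the measured $0.75(1)$ and $0.764(3)$ to about $0.02$, although the asymptotic exponent of Eq. (24) is $1/2$.

The constant $c$ is only one of the second-order corrections to the crossover, and $L=20$ is short. The comparison therefore does not determine $A$. It does show that the observed power law requires no new exponent.

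For $A=1$ and $B=3/4$, Eq. (25) gives $\gamma\approx3.85$ at $L=10^4$ and $3.78$ at $L=10^7$. These values exceed the measured ones by about $0.1$, and show the slow decline found in Ref. [4]. The initial rise of $\gamma$ at small $L$ is not described at this order. According to Eq. (25), $\gamma$ falls to $3.3$ only near $L=10^{35}$.

Finally, the singularities of Eq. (23) nearest the real axis lie at $Y^2=-\pi^2$. At finite $L$, the pdf therefore has exponential tails with decay rate $\tau_c\sqrt{1+\pi^2/y^2}$. The logarithmic slope of $F(\theta)$ passes from 2 to 1, which accommodates the intermediate value $1.3$ fitted in Ref. [3].

## 5. Conclusion and future work

Within the renormalization group, the winding angle of a long self-avoiding polymer around a bar is gaussian, with variance $C\ln L$. Equations (19) and (21) give the amplitude and the free energy through three orders of the $\varepsilon$-expansion. The exponent $0.75$ seen in simulations arises because the bar is only weakly irrelevant, with $2\nu-1\approx0.175$.

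The theory can be tested through the slope $d\langle\theta^2\rangle/d\ln L$. It should level off near $3.7$, whereas the power law (1) passes this value at about $L=10^9$ and keeps growing.

Two questions remain open. The first is whether the next order of the crossover function accounts for the maximum of $\gamma$. The second is to prove the gaussian limit rigorously for the lattice walk.

## Appendix A. Bulk integrals

Let $G_0$ be the free propagator without flux. At $k=1$,
$$I(n)\equiv\int\frac{d^dp}{(2\pi)^d}\frac1{p^{2n}(p+k)^2}=\frac{\Gamma(\frac d2-n)\,\Gamma(\frac d2-1)\,\Gamma(n+1-\frac d2)}{(4\pi)^{d/2}\,\Gamma(n)\,\Gamma(d-n-1)}.$$
For $r=2e^{-\gamma_E}$ we have $\lambda(4\pi)^{-d/2}=ze^{\gamma_E\varepsilon/2}/2$. To the orders needed,
$$\lambda I(1)=z\,\frac{1-\zeta_2\varepsilon^2/8}{\varepsilon(1-\varepsilon)},\qquad \lambda I(1+\tfrac\varepsilon2)=z\,\frac{1-\zeta_2\varepsilon^2/8}{\varepsilon(2-3\varepsilon)},\qquad \lambda I(\tfrac\varepsilon2)=-\frac z8\Big(1+\frac{9\varepsilon}4\Big).$$
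Equation (5) and its first variation with respect to $U$ give
$$\mathcal K=1-\lambda^2I(1)I(\tfrac\varepsilon2)=1+z^2\Big(\frac1{8\varepsilon}+\frac{13}{32}\Big),\tag{A1}$$
$$V=1-\lambda I(1)+\lambda^2I(1)^2+3\lambda^2I(1)I(1+\tfrac\varepsilon2).$$
Hence
$$\frac V{\mathcal K}=1-z\Big[\frac1\varepsilon+1+\varepsilon\Big(1-\frac{\zeta_2}8\Big)\Big]+z^2\Big[\frac5{2\varepsilon^2}+\frac{45}{8\varepsilon}+\frac{311}{32}-\frac{5\zeta_2}8\Big].$$
Multiplying by $Z$ and using Eq. (10) gives Eq. (14).

## Appendix B. The one-loop term

Up to powers of $r$ and $r'$, each partial wave of $G$ is a massive propagator in $(d-1)$-dimensional hyperbolic space [12]. At coincident points,
$$G(x,x)=\frac{\Gamma(\frac{3-d}2)\,r^{2-d}}{2\pi(4\pi)^{(d-1)/2}}\sum_mh(\mu_m),\qquad h(\mu)=\frac{\Gamma(\mu+1-\varepsilon/2)}{\Gamma(\mu+\varepsilon/2)}.$$
The sum is defined by continuation in $d$ and vanishes at $u=q=0$. Expanding it and the prefactor, we find
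$$T=e^{-\gamma_E\varepsilon}\,\frac{1+3\zeta_2\varepsilon^2/8}{1-\varepsilon}\Big[h(u)-h(0)+w\sum_{m\ge1}\frac{h'(m)}m+q^2\sum_{m\ge1}h''(m)\Big].\tag{B1}$$
In terms of the digamma function, $h(\mu)=(\mu+\varepsilon/2)\exp[-\varepsilon\psi(\mu+1)+O(\varepsilon^3)]$. To the required order,
$$h(u)-h(0)=e^{\gamma_E\varepsilon}(u-\varepsilon\zeta_2u^2).$$
The sum over $m\ne0$ is even in both $u$ and $q$, and $h(u)=u$ at $\varepsilon=0$. This shows that $T$ has no cubic terms at $\varepsilon=0$.

Up to $O(\varepsilon^2)$ terms whose sums in Eq. (B1) converge,
$$
\begin{aligned}
h'(m)&=(1-\varepsilon)m^{-\varepsilon}-\varepsilon\big[\psi(m+1)-\ln m+m\psi'(m+1)-1\big],\\
h''(m)&=-\varepsilon(1-\varepsilon)m^{-1-\varepsilon}-\varepsilon\big[2\psi'(m+1)+m\psi''(m+1)-1/m\big].
\end{aligned}
$$
We use $\zeta(1+\varepsilon)=1/\varepsilon+\gamma_E-\gamma_1\varepsilon+\dots$, where $\gamma_1$ is the first Stieltjes constant. Inserting the series for $\psi$ and its derivatives, and exchanging the order of summation, gives
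$$\sum_{m\ge1}\frac{\psi(m+1)-\ln m}m=\frac{\zeta_2-\gamma_E^2}2-\gamma_1,$$
$$\sum_{m\ge1}\Big[\psi'(m+1)-\frac1m\Big]=1-\zeta_2,\qquad \sum_{m\ge1}\Big[m\psi''(m+1)+\frac1m\Big]=\zeta_2-\frac12.$$
It follows that
$$\sum_{m\ge1}\frac{h'(m)}m=e^{\gamma_E\varepsilon}\Big[\frac1\varepsilon-1+\varepsilon\Big(\frac{\zeta_2}2-1\Big)\Big],\qquad \sum_{m\ge1}h''(m)=-e^{\gamma_E\varepsilon}\Big[1+\varepsilon\Big(\frac12-\zeta_2\Big)\Big].$$
With $u^2=w+q^2$, Eq. (B1) becomes Eq. (8).

## Appendix C. The two-loop term

Set $r=1$ and $\xi=|x-x'|$, and let $\varphi$ be the relative azimuth. Define
$$\cosh\sigma=\frac{r^2+r'^2+|x_\parallel-x'_\parallel|^2}{2rr'},\qquad D=2(\cosh\sigma-\cos\varphi)=\frac{\xi^2}{rr'}.$$
We write $S=S_0+S_{\rm in}+S_{\rm out}$. In $S_0$ the three propagators are replaced by $G_0^3$. The remainder is split into the regions $\sigma<\rho$ and $\sigma>\rho$, with $\rho\to0$. Terms odd in $\varphi$ integrate to zero.

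**The free part.** Convolution with $G_0^3$ is proportional to $(-\nabla^2)^{1-\varepsilon}$, with the coefficient given by Eq. (A1). We use
$$(-\nabla^2)^{1-\varepsilon}r^u=-\frac{u(u+2\varepsilon)}{4^\varepsilon}\,\frac{\Gamma(1+\frac u2)\,\Gamma(1-\varepsilon-\frac u2)}{\Gamma(1-\frac u2)\,\Gamma(1+\varepsilon+\frac u2)}\,r^{u-2+2\varepsilon}$$
and obtain
$$S_0=u^2\Big(\frac1{8\varepsilon}+\frac{13}{32}\Big)+\frac u4.\tag{C1}$$

**The inner region.** Here $G_0=\kappa\xi^{2-d}$, with $\lambda\kappa=2z(1+\zeta_2\varepsilon^2/8+\dots)$. The product of $\kappa$ and the area of the unit sphere is $1/(d-2)$. The flux is locally a pure gauge, so the short-distance expansion is
$$G=e^{-iq\varphi}\Big[G_0\Big(1+\frac{w\xi^2}{2\varepsilon}\Big)+G(x,x)+\dots\Big].$$
The non-integrable part of the remainder is therefore
$$G_0^3\Big(\frac{3w\xi^2}{2\varepsilon}-\frac{q^2\varphi^2}2\Big)+3G_0^2\,G(x,x).$$
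Its contribution to $S$ from the ball $\xi<\rho$ is
$$\frac1{1-\varepsilon/2}\Big\{\Big(1+\frac{\zeta_2\varepsilon^2}4\Big)\Big(\frac{3w}{2\varepsilon^2}-\frac{q^2}{2d\varepsilon}\Big)\rho^{2\varepsilon}-\frac3\varepsilon\Big(1+\frac{\zeta_2\varepsilon^2}8\Big)T\rho^\varepsilon\Big\}.$$

The dependence on $\rho$ is finite at $\varepsilon=0$, so the shape of the region can be changed in four dimensions. Write $\varphi=\xi\cos\vartheta$ and $\sigma=\xi\sin\vartheta$. Passing to the region $\sigma<\rho$ replaces $\rho$ by $\rho/\sin\vartheta$, averaged with weight $\sin^2\vartheta$.

With this weight, $\ln(2\sin\vartheta)$ has mean $1/2$ and variance $\zeta_2/2-3/4$. In the term containing $\varphi^2$ the weight is $\sin^2\vartheta\cos^2\vartheta$, and the mean is $1/4$. With $\Lambda=\ln2\rho$, this gives
$$
\begin{aligned}
S_{\rm in}={}&w\Big[-\frac3{2\varepsilon^2}-\frac3{4\varepsilon}+\frac{15}8+\frac{9\zeta_2}8+\frac32(\Lambda^2-\Lambda)\Big]-3u\Big[\frac1\varepsilon+1+\Lambda\Big]\\
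&+q^2\Big[\frac{23}{8\varepsilon}+\frac{143}{32}+\frac{11}4\Lambda\Big].
\end{aligned}\tag{C2}
$$

**The outer region.** Here we may set $d=4$, where
$$G=\frac1{8\pi^2rr'\sinh\sigma}\sum_me^{im\varphi-\mu_m\sigma}.$$
For $m\neq0$, $\mu_m=|m|+q\,{\rm sgn}\,m+w/(2|m|)+\dots$. Summing the series, with $j=\sigma/\sinh\sigma$, we find
$$4\pi^2rr'G=\frac{1+q^2\sigma^2/2-iqj\sin\varphi}D-\frac{uj}2+\frac{wj}4\ln D.$$
The even part of $(4\pi^2rr')^3\,[G(x,x')^2G(x',x)-G_0^3]$ is then
$$W=-\frac{3uj}{2D^2}+\frac{3u^2j^2}{4D}+\frac{3wj\ln D}{4D^2}+q^2\,\frac{3\sigma^2/2+j^2\sin^2\varphi}{D^3}.$$

The measure is $d^4x'=r'^4\,d\varphi\,\sinh^2\!\sigma\,d\sigma\,d\Omega_2$. The mean of $r'^{1+u}$ over $\Omega_2$ is $\sinh(u\sigma)/(u\sinh\sigma)=j+O(u^2)$. Denoting the average over $\varphi$ by an overline,
$$S_{\rm out}=8\int_\rho^\infty\sigma\sinh\sigma\;\overline W\,d\sigma.$$

Let $Q=2\ln(2\sinh\sigma)-\sigma$. The basic averages are $\overline{1/D}=1/(2\sinh\sigma)$ and $\overline{\ln D/D}=Q/(2\sinh\sigma)$. Higher powers of $1/D$ follow by differentiating with respect to $\cosh\sigma$. An integration by parts gives $\overline{\sin^2\varphi/D^3}=1/(16\sinh^3\sigma)$. Thus
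$$
\begin{aligned}
8\sigma\sinh\sigma\,\overline W={}&-\frac{3u\sigma^2\cosh\sigma}{\sinh^3\sigma}+\frac{3u^2\sigma^3}{\sinh^2\sigma}+q^2\sigma^3\Big(\frac3{2\sinh^2\sigma}+\frac{11}{4\sinh^4\sigma}\Big)\\
&+\frac{3w\sigma^2}4\Big(\frac1{\sinh^2\sigma}-\frac d{d\sigma}\frac Q{\sinh^2\sigma}\Big).
\end{aligned}
$$
We integrate the last term by parts. As $\rho\to0$, the required integrals from $\rho$ to $\infty$ are
$$\int\frac{\sigma^2\,d\sigma}{\sinh^2\sigma}=\zeta_2,\qquad \int\frac{\sigma^3\,d\sigma}{\sinh^2\sigma}=\frac{3\zeta_3}2,\qquad \int\frac{\sigma^2\cosh\sigma\,d\sigma}{\sinh^3\sigma}=\frac32-\Lambda,$$
$$\int\frac{\sigma^3\,d\sigma}{\sinh^4\sigma}=\frac{11}6-\zeta_3-\Lambda,\qquad \int\frac{\sigma\ln(2\sinh\sigma)\,d\sigma}{\sinh^2\sigma}=1-\frac{\Lambda^2}2.$$
They give
$$
\begin{aligned}
S_{\rm out}={}&u\Big(3\Lambda-\frac92\Big)+\frac{9\zeta_3}2u^2+w\Big[3-\frac{3\zeta_2}4-\frac32(\Lambda^2-\Lambda)\Big]\\
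&+q^2\Big[\frac{121}{24}-\frac{\zeta_3}2-\frac{11}4\Lambda\Big].
\end{aligned}\tag{C3}
$$
The cutoff cancels in the sum of Eqs. (C1)–(C3). Substituting $u^2=w+q^2$ yields Eq. (9).
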